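\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\SdS}{S_{\rm dS}}

\title{\bf Effective metric and exact Page curve in\\ de Sitter wedge holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we extend the holographic dictionary of the de Sitter (dS) wedge, a region of AdS$_{d+1}$ between two dS$_d$ branes, to all linear perturbations, and we solve its Page curve exactly for every $d\geq3$. We construct an effective $d$-dimensional metric that reproduces the action, stress tensor and entanglement entropy of the wedge to first order around any warped Einstein background. This gives the first law of entanglement at arbitrary momentum, including the radion mode omitted in earlier checks. We then obtain the entropy of a ball of radius $R$ on the outer brane by quadratures, and show that no extremal surface, symmetric or not, has smaller area. There is exactly one Page transition, and it precedes horizon crossing. At horizon crossing the entropy equals the de Sitter entropy that fixes the central charge of the dual CFT. Afterwards it lies between two multiples of $R^{d-2}$. The plateau reported previously is therefore absent for $d>2$. What the island removes is the universal long-range term.
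\end{abstract}

\tableofcontents

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena:1997re} relates gravity to a field theory in one dimension fewer, and the Ryu-Takayanagi prescription \cite{RT,HRT} relates areas to entanglement entropies. Wedge holography lowers the dimension by one more. Gravity in a region of AdS$_{d+1}$ between two end-of-the-world (ETW) branes is conjectured to be dual to a CFT$_{d-1}$ at their intersection \cite{Akal}. For warped-product solutions the theory reduces exactly to $d$-dimensional Einstein gravity \cite{Miao}. For AdS branes, the first law of entanglement has been checked on the massless and massive gravitons \cite{HuMiao}.

With de Sitter branes, the construction provides a model of the dS/CFT correspondence \cite{Strominger,Maldacena:2002vr}. Aguilar-Gutierrez, Patra and Pedraza \cite{AGPP} studied this geometry and obtained its Page curve for $d=2$. Maulik and Pari \cite{MP} tested the duality in higher dimensions. For $d=3$ and $5$ they found the same imaginary central charges from the partition function and from the entanglement entropy. They checked the first law for transverse-traceless gravitons between rigid branes, using a small-momentum approximation for the massless mode. They also reported a numerical Page curve for $d=3$ that ends in a plateau.

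Several related results are available. The first law in dS$_3$ gravity was derived from complex geodesics in \cite{Fujiki}. Complex extremal surfaces for balls and their deformations in any dimension were treated in \cite{Anastasiou}, building on \cite{Narayan,Doi}. The partition function and entropy of wedges in a de Sitter bulk were computed in \cite{Nanda}. To our knowledge, two questions about the wedge of \cite{AGPP,MP} remain open. It is not known whether the dictionary holds for a general perturbation, in which the distance between the branes fluctuates. The Page curve has also not been derived analytically for any $d>2$.

The present work answers both questions within classical gravity. First, we define an effective metric $\bar h$ by a weighted radial average of the bulk metric. Around any warped Einstein background, and for every linearized solution, $\bar h$ obeys the vacuum Einstein equation. It also gives the stress tensor and the entropy of an arbitrary region. The first law follows without a mode decomposition or a momentum expansion.

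Second, we determine the entropy $S(R)$ of a ball of radius $R$, in Hubble units, for all $d\geq3$ and all brane positions. We classify the competing surfaces, show that there is a single transition at some $R_P<1$, and bound $R_P$ explicitly. We find
\begin{equation}\label{summary}
\SdS\,R^{d-2}\ \leq\ S(R)\ \leq\ \SdS\left(\frac{\tanh\rho_2}{\tanh\rho_1}\,R\right)^{d-2}\quad (R\geq1),\qquad S(1)=\SdS .
\end{equation}
Here $\rho_1<\rho_2$ are the brane positions, and $\SdS$ is the coefficient that controls the universal part of the CFT partition function. The central charge can thus be read from a real extremal surface at finite time. Equation \eqref{summary} also corrects the constant island entropy of \cite{MP}.

The paper is arranged as follows. Section \ref{sec:wedge} introduces the effective metric, and Section \ref{sec:hee} applies it to the entanglement entropy and the first law. Section \ref{sec:page} derives the Page curve. We conclude in Section \ref{sec:end}. The appendices contain an independent check and two of the longer derivations.

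\section{de Sitter wedge holography}\label{sec:wedge}

In this section, we describe the geometry and then extend the effective action beyond warped metrics. We set the AdS radius to one and take $d\geq3$. The wedge is $W=[\rho_1,\rho_2]\times M$ with $0<\rho_1<\rho_2$, and the branes $Q_1,Q_2$ lie at $\rho=\rho_1,\rho_2$. The action is
\begin{equation}
I=\frac{1}{16\pi G_N}\int_W\sqrt{-g}\,\big(\mathcal R+d(d-1)\big)
+\frac{1}{8\pi G_N}\sum_{\alpha=1}^2\int_{Q_\alpha}\sqrt{-g_\alpha}\,(\mathcal K-T_\alpha)+I_C ,
\end{equation}
with $T_\alpha=(-1)^\alpha(d-1)\coth\rho_\alpha$. The term $I_C$ consists of the Gibbons-Hawking term on the late-time cutoff surface $C=[\rho_1,\rho_2]\times\partial M$ and the corner terms \cite{Hayward} where $C$ meets the branes. Both branes obey the Neumann condition $\mathcal K_{ij}=(\mathcal K-T_\alpha)g_{ij}$.

A warped metric
\begin{equation}\label{warped}
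\hat g[h]=d\rho^2+w^2\,h_{ij}(x)\,dx^idx^j,\qquad w=\sinh\rho,
\end{equation}
satisfies the Neumann condition for every $h$. It is a solution when $\mathcal R_{ij}[h]=(d-1)h_{ij}$. For any $h$, its action equals the $d$-dimensional Einstein action $I_d[h]$ with unit de Sitter radius and Newton constant \cite{Miao,MP}
\begin{equation}
\frac1{G_d}=\frac{V}{G_N},\qquad V=\int_{\rho_1}^{\rho_2}w^{d-2}\,d\rho .
\end{equation}

\subsection{Effective action}\label{sec:eff}

Consider an arbitrary configuration close to \eqref{warped}. We can always choose coordinates in which the branes remain at $\rho=\rho_\alpha$, and write
\begin{equation}
ds^2=N^2d\rho^2+g_{ij}(dx^i+N^id\rho)(dx^j+N^jd\rho).
\end{equation}
We define the effective metric by
\begin{equation}\label{hbar}
\bar h_{ij}(x)=\frac1V\int_{\rho_1}^{\rho_2}d\rho\;w^{d-4}\,N^{\frac{2}{d-2}}\,g_{ij}.
\end{equation}
The power of $N$ is the familiar Einstein-frame factor of Kaluza-Klein reduction. For a warped metric, $\bar h=h$. Under a variation $\delta N=\phi$, $\delta g_{ij}=w^2H_{ij}$, with arbitrary $\delta N^i$, it changes by
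\begin{equation}\label{gamma}
\gamma_{ij}=\frac1V\int_{\rho_1}^{\rho_2}d\rho\;w^{d-2}\Big(H_{ij}+\frac{2\phi}{d-2}\,h_{ij}\Big).
\end{equation}
A radial diffeomorphism $\xi^\rho$ adds $\frac{2}{d-2}\partial_\rho(w^{d-2}\xi^\rho)h_{ij}$ to the integrand. This integrates to zero, since $\xi^\rho$ vanishes on the branes. Bulk gauge transformations therefore act on $\gamma_{ij}$ as $d$-dimensional ones.

We now compute the first variation of $I$ at $\hat g[h]$, keeping $h$ off shell. The brane terms vanish by the Neumann condition. The corner terms vanish because $C$ is orthogonal to the branes. What remains is
\begin{equation}\label{dI}
16\pi G_N\,\delta I=-\int_W\sqrt{-g}\,E^{\mu\nu}\delta g_{\mu\nu}
+\int_C\sqrt{g_C}\,\big(\mathcal K^{\mu\nu}-\mathcal K g_C^{\mu\nu}\big)\delta g_{\mu\nu}.
\end{equation}
Here $E_{\mu\nu}$ is the Einstein tensor including the cosmological term, and the normal to $C$ points to the future. Let $\mathcal E_{ij}$ be the corresponding tensor of $h$. The only non-zero components of $\mathcal R_{\mu\nu}+d\,g_{\mu\nu}$ are $\mathcal R_{ij}[h]-(d-1)h_{ij}$, which gives
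\begin{equation}
E_{ij}=\mathcal E_{ij},\qquad E_{\rho i}=0,\qquad E_{\rho\rho}=\frac{h^{ij}\mathcal E_{ij}}{(d-2)w^2}.
\end{equation}
Let $\sigma_{ab}$ and $k_{ab}$ be the metric and extrinsic curvature of $\partial M$ in $(M,h)$, and set $\pi^{ab}=k^{ab}-k\sigma^{ab}$. On $C$ we have $\mathcal K_{ab}=w\,k_{ab}$ and $\mathcal K_{\rho\mu}=0$. Since $\pi^{ab}\sigma_{ab}=-(d-2)k$, the two integrands in \eqref{dI} are
\begin{equation}
w^{d-2}\sqrt{-h}\;\mathcal E^{ij}\Big(H_{ij}+\frac{2\phi\, h_{ij}}{d-2}\Big),\qquad
w^{d-2}\sqrt{\sigma}\;\pi^{ab}\Big(H_{ab}+\frac{2\phi\,\sigma_{ab}}{d-2}\Big).
\end{equation}
Integrating over $\rho$, we obtain
\begin{equation}\label{dId}
16\pi G_d\,\delta I=-\int_M\sqrt{-h}\,\mathcal E^{ij}\gamma_{ij}+\int_{\partial M}\sqrt\sigma\,\pi^{ab}\gamma_{ab}.
\end{equation}
This is the variation of $I_d$ in the direction $\gamma$. Thus \emph{the difference $I[g]-I_d[\bar h]$ vanishes, together with its entire first variation, at every warped metric.}

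To use this identity, let $h$ be Einstein. Let $g_\epsilon=\hat g[h]+\epsilon\,\delta g$, where $\delta g$ is any solution of the linearized bulk equations and Neumann conditions. Consider a further variation $\delta' g=w^2\,\delta'h_{ij}(x)dx^idx^j+O(\epsilon)$. At $\epsilon=0$ it is tangent to the family of warped metrics, along which the first variation of $I-I_d$ stays zero. The mixed second variation of $I-I_d$ therefore vanishes, and at $g_\epsilon$ we have
\begin{equation}\label{mixed}
\delta'I[g]=\delta'I_d[\bar h]+O(\epsilon^2).
\end{equation}

First take $\delta'g$ to be supported away from $C$. The left side is then $O(\epsilon^2)$ by the equations of motion. Since $\delta'h$ is arbitrary, we conclude that
\begin{equation}\label{lin}
\delta\mathcal E_{ij}[\gamma]=0 .
\end{equation}
The average \eqref{gamma} of \emph{any} linearized solution is thus a massless graviton or pure gauge. Appendix \ref{app:direct} confirms this directly from the field equations.

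Next let $\delta'h$ be non-zero on $\partial M$. We identify the CFT metric with the boundary value of $\bar h$, add the usual counterterms built from it, and use $Z=e^{iI}$. Equation \eqref{mixed} then states that, through order $\epsilon$, the stress tensor of the wedge is the dS/CFT stress tensor of $\bar h$. This holds whatever the $O(\epsilon)$ part of $\delta'g$ is, so it does not depend on how the other sources are parametrized.

\subsection{Partition function}

We need the normalization of the central charge in general dimension. This part is a standard dS/CFT computation \cite{Maldacena:2002vr,Nanda}. Take $h=-d\tau^2+\cosh^2\tau\,d\Omega_{d-1}^2$ on the no-boundary contour, which runs from $\tau=i\pi/2$ through $0$ to $\tau_\infty$. With $\Omega_n$ the volume of the unit $n$-sphere,
\begin{align}
\log Z&=\frac{i(d-1)\Omega_{d-1}}{8\pi G_d}\Big[\int_{i\pi/2}^{\tau_\infty}\cosh^{d-1}\tau\,d\tau-\cosh^{d-2}\tau_\infty\sinh\tau_\infty\Big]\nonumber\\
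&=\frac{i\,\Omega_{d-3}}{4G_d}\Big[\int_{i\pi/2}^{\tau_\infty}\cosh^{d-3}\tau\,d\tau-\cosh^{d-2}\tau_\infty\sinh\tau_\infty\Big].\label{logZ}
\end{align}
We integrated by parts and used $(d-2)\Omega_{d-1}=2\pi\Omega_{d-3}$. The Euclidean segment gives the real part. For odd $d$, the constant term of $\cosh^{d-3}\tau$ is the mean value of $\cos^{d-3}$, and it produces a term linear in $\tau_\infty$. Dropping the non-zero powers of $e^{\tau_\infty}$ leaves
\begin{equation}\label{univ}
\log Z\big|_{\rm univ}=\frac{\SdS}{2}+\begin{cases}\dfrac{i\SdS}{\pi}\,\tau_\infty,& d\text{ odd},\\[4pt] 0,&d\text{ even},\end{cases}
\qquad \SdS=\frac{\Omega_{d-2}V}{4G_N}.
\end{equation}
For $d=3$ and $5$ this reproduces the central charges $c=3i\SdS/\pi$ and $a=-i\SdS/4\pi$ of \cite{MP}, defined by $\log Z\supset c\,\tau_\infty/3$ and $\log Z\supset-4a\,\tau_\infty$.

\subsection{Gravitons and the radion}

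The modes treated in \cite{HuMiao,MP} have $\phi=0$ and transverse-traceless $H_{ij}$. For them, \eqref{gamma} is the projection on the massless graviton. They leave the proper distance between the branes unchanged, so they do not exhaust the spectrum. There is also the radion \cite{CGR,GenSasaki,ChackoFox},
\begin{equation}\label{radion}
\phi=\frac{\varphi(x)}{w^{d-2}},\qquad H_{ij}=-\frac{2\phi}{d-2}\,h_{ij},\qquad(\Box+d)\varphi=0 .
\end{equation}
At late times $\varphi\sim e^{\tau}$ or $e^{-d\tau}$. The growing solution spoils the Fefferman-Graham expansion of the induced brane metric, from which \cite{MP} reads the stress tensor. It drops out of \eqref{gamma} identically. This is why the dictionary should be stated in terms of $\bar h$.

\section{Holographic entanglement entropy}\label{sec:hee}

The entropy of a region $A$ of the CFT is the area, divided by $4G_N$, of an extremal surface that is anchored on $[\rho_1,\rho_2]\times\partial A\subset C$ and ends freely on the branes \cite{Akal}. In the de Sitter case the surface is complex, and the result is usually interpreted as a pseudo entropy \cite{Doi}.

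Let $\Sigma$ be a codimension-two extremal surface of $(M,h)$, with induced metric $q$. Then $[\rho_1,\rho_2]\times\Sigma$ is extremal and orthogonal to the branes, so that $S_A=\mathrm{Area}(\Sigma)/4G_d$ \cite{Miao}. When $A$ is a hemisphere of the equator of $S^{d-1}$, this is the first term in the second line of \eqref{logZ}. The entropy and $\log Z$ hence share the universal part \eqref{univ} in every dimension.

Now perturb the bulk metric arbitrarily. By extremality and orthogonality, the displacement of the surface does not change its area at first order. Using $q^{ij}h_{ij}=d-2$, we find
\begin{equation}\label{dS}
\delta S_A=\frac1{4G_N}\int_{\rho_1}^{\rho_2}d\rho\,w^{d-2}\int_\Sigma\sqrt q\,\Big(\phi+\frac12q^{ij}H_{ij}\Big)
=\frac1{8G_d}\int_\Sigma\sqrt q\;q^{ij}\gamma_{ij}.
\end{equation}
The same metric $\bar h$ that governs the action therefore governs the entropy. This holds for every region, every Einstein background $h$ and every value of the cutoff.

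\subsection{First law of entanglement entropy}

We specialize to $h=(-dz^2+dx^adx^a)/z^2$, where $x^a=(t,x^A)$, $t$ is Euclidean time, and $A=1,\dots,d-2$. Let $\delta g$ be any linearized solution that leaves the CFT metric fixed. A $\rho$-independent diffeomorphism brings $\gamma$ to the form $z^{d-3}f_{ab}\,dx^adx^b$, and we place the cutoff at constant $z$. By \eqref{lin}, $f_{ab}$ is even in $z$ and satisfies
\begin{equation}\label{feq}
f_{aa}=0,\qquad\partial_af_{ab}=0,\qquad\Big(\partial_z^2+\frac dz\,\partial_z-\partial_c\partial_c\Big)f_{ab}=0 .
\end{equation}
We define the stress tensor by $\delta\log Z=-\frac12\int T^{ab}\delta g^{(0)}_{ab}$. Since $k^a{}_b=\delta^a_b-\frac{d-1}{2}z^{d-1}f_{ab}$, the finite part of the boundary term in \eqref{dId}, together with \eqref{mixed}, gives
\begin{equation}\label{T}
\delta\langle T_{ab}\rangle=\frac{i(d-1)}{16\pi G_d}\,f_{ab}(0,x).
\end{equation}

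Consider the ball $B$ given by $t=0$, $x^2\equiv x^Ax^A\leq\ell^2$. Its extremal surface is $x^2-z^2=\ell^2$, parametrized by $z=\ell/\sinh\tau$ along the no-boundary contour. The contour ends at $z=-i\ell$, and can be deformed to
\begin{equation}
z=-i\zeta,\qquad\zeta=\sqrt{\ell^2-x^2},\qquad x\in B .
\end{equation}
As in \cite{Fujiki,Anastasiou}, we assume that the perturbation is holomorphic in the region involved. This is true, for example, of plane waves of any momentum. On the deformed contour
\begin{equation}
\sqrt q=-i\ell\,z^{1-d},\qquad q^{AB}=z^2\Big(\delta^{AB}-\frac{x^Ax^B}{\ell^2}\Big).
\end{equation}
The factor $-i$ arises because the Lorentzian area element is $i\ell z^{1-d}|x|^{d-3}\,d|x|\,d\Omega_{d-3}$, while $|x|$ now runs from $\ell$ down to $0$. Writing $F=f_{AA}=-f_{tt}$, equation \eqref{dS} becomes
\begin{equation}\label{dSball}
\delta S_B=-\frac{i}{8G_d\,\ell}\int_Bd^{d-2}x\,\big(\ell^2F-x^Ax^Bf_{AB}\big)\Big|_{\zeta=\sqrt{\ell^2-x^2}} .
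\end{equation}

We evaluate this with the conserved current used for AdS in \cite{Faulkner}. The first two equations of \eqref{feq} imply $\partial_t^2F=-\partial_A\partial_Bf_{AB}$. The third then gives
\begin{equation}
\mathcal C\equiv\partial_\zeta\big[(d-1)F+\zeta\partial_\zeta F\big]+\zeta\,\partial_A\big(\partial_AF-\partial_Bf_{AB}\big)=0 .
\end{equation}
With $\psi=\ell^2-x^2-\zeta^2$, define
\begin{equation}
\begin{aligned}
J^\zeta&=\psi\big[(d-1)F+\zeta\partial_\zeta F\big]+2\zeta^2F,\\
J^A&=\zeta\psi\big(\partial_AF-\partial_Bf_{AB}\big)+2\zeta\big(x^AF-x^Bf_{AB}\big).
\end{aligned}
\end{equation}
The terms without $\psi$ in $\partial_\zeta J^\zeta$ and $\partial_AJ^A$ are $-2(d-3)\zeta F$ and $+2(d-3)\zeta F$. The divergence of $J$ is therefore $\psi\,\mathcal C=0$. Equating the fluxes through the hemisphere $\psi=0$ and its base $\zeta=0$ yields
\begin{equation}
2\int_Bd^{d-2}x\,\big(\ell^2F-x^Ax^Bf_{AB}\big)\Big|_{\psi=0}=(d-1)\int_Bd^{d-2}x\,(\ell^2-x^2)\,F(0,x).
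\end{equation}
Combining this with \eqref{T} and \eqref{dSball}, we arrive at
\begin{equation}\label{firstlaw}
\delta S_B=2\pi\int_Bd^{d-2}x\,\frac{\ell^2-x^2}{2\ell}\,\delta\langle T_{tt}\rangle .
\end{equation}
The right side is the variation of the modular Hamiltonian of the ball \cite{CHM,Blanco}. The first law thus holds for an arbitrary combination of massless gravitons, massive gravitons and the radion.\footnote{Both sides carry the opposite sign in \cite{MP}. With the contour that gives $\mathrm{Re}\log Z=+\SdS/2$, the modular Hamiltonian has its usual form.}

\section{Information recovery in dS wedge holography}\label{sec:page}

In this section, we turn to the real-time entropy of a radiation region. Following \cite{AGPP,MP}, we treat $Q_2$ as a non-gravitating bath. This interpretation requires large $\rho_2$, but our results hold for any $\rho_2>\rho_1$. We set $n=d-2\geq1$ and use the embedding coordinates
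\begin{equation}
U=\cosh\rho,\qquad(X_0,X_1,\vec X)=\sinh\rho\,\big(\sinh\tau,\ \cosh\tau\sin\theta,\ \cosh\tau\cos\theta\;\vec\omega\big),
\end{equation}
where $\vec\omega\in S^n$. They obey $-U^2-X_0^2+X_1^2+r^2=-1$, with $r=|\vec X|$.

The radiation region is the ball $\theta\geq\theta_0$ on $Q_2$ at time $\tau\geq0$, with $0\leq\theta_0<\pi/2$. Its boundary, which we call the anchor, has radius
\begin{equation}\label{R}
R=\cosh\tau\cos\theta_0
\end{equation}
in Hubble units. We call a surface \emph{admissible} if it is compact, smooth, spacelike and extremal, lies in $W$, and has no boundary other than the anchor, except where it ends orthogonally on $Q_1$. The entropy $S$ is the least area of an admissible surface, divided by $4G_N$. The minimizers found below are homologous to the ball relative to $Q_1$, so the homology condition need not be imposed separately.

On the anchor, $X_1^2-X_0^2=(1-R^2)\sinh^2\rho_2$. A boost in the $(X_0,X_1)$ plane preserves the wedge. We use it to put the anchor in $X_0=0$ if $R<1$, and in $X_1=0$ if $R>1$. Appendix \ref{app:sym} shows that the least area is attained by a surface of revolution in the same hyperplane, and treats $R=1$ separately.

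To handle both cases together, let $Y=X_1$ for $R<1$ and $Y=iX_0$ for $R>1$, and write
\begin{equation}
U=\sqrt{1+r^2}\cosh\chi,\qquad Y=\sqrt{1+r^2}\sinh\chi .
\end{equation}
Thus $\chi$ is real for $R<1$ and imaginary for $R>1$. Square roots of negative numbers are taken with positive imaginary part. The area functional and the anchor are
\begin{gather}
\mathcal A=\Omega_n\int r^n\,ds,\qquad ds^2=\frac{dr^2}{1+r^2}+(1+r^2)\,d\chi^2,\label{area}\\
r_2=R\sinh\rho_2,\qquad\tanh\chi_2=\sqrt{1-R^2}\,\tanh\rho_2 .\label{anchor}
\end{gather}
Shifts of $\chi$ move the branes, but they are a symmetry of \eqref{area}. With a dot denoting $d/ds$, they give the first integral\footnote{A first integral of the same type was used for disks concentric with a circular boundary in AdS$_4$/BCFT$_3$ in \cite{SST}.}
\begin{equation}\label{first}
p=r^n(1+r^2)\dot\chi,\qquad\dot r^2=P(r)\equiv1+r^2-\frac{p^2}{r^{2n}} .
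\end{equation}

\subsection{No-island phase}

A profile that does not end on $Q_1$ must reach the axis $r=0$. For $R>1$ this is impossible, since $r\geq\sinh\rho_1$ on the hyperplane $X_1=0$. For $R<1$, equation \eqref{first} requires $p=0$. The surface is then $\chi=\chi_2$, and
\begin{equation}\label{S0}
S_0(R)=\frac{\Omega_n}{4G_N}\int_0^{r_2}\frac{r^n\,dr}{\sqrt{1+r^2}} .
\end{equation}
Its deepest point is at $\rho=\chi_2$, so it fits in the wedge only when
\begin{equation}\label{Rstar}
R\leq R_*=\sqrt{1-\frac{\tanh^2\rho_1}{\tanh^2\rho_2}}<1 .
\end{equation}

\subsection{Island phase}

Let the surface end on $Q_1$ along a sphere of radius $R_1$ in Hubble units, and put $\lambda=\sqrt{1-R_1^2}$. Orthogonality means that the tangent there is $\partial_\rho$. The initial data are therefore
\begin{equation}\label{initial}
r_1=R_1\sinh\rho_1,\qquad\dot r_1=R_1\cosh\rho_1,\qquad\tanh\chi_1=\lambda\tanh\rho_1,\qquad p=\lambda\,r_1^{\,n}.
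\end{equation}
Since $P>0$ for $r\geq r_1$, the radius increases along the profile. We obtain the exact solution
\begin{equation}\label{solution}
\chi_2=\chi_1+\int_{r_1}^{r_2}\frac{p\,dr}{r^n(1+r^2)\sqrt{P(r)}},\qquad
S_I=\frac{\Omega_n}{4G_N}\int_{r_1}^{r_2}\frac{r^n\,dr}{\sqrt{P(r)}} .
\end{equation}
The first equation, with \eqref{anchor}, relates $R$ to $R_1$.

On an extremal surface every embedding coordinate satisfies $\nabla^2X=(n+1)X$. Writing $Y=\lambda y$, this reads
\begin{equation}\label{odes}
\frac{d}{ds}(r^n\dot U)=(n+1)r^nU,\quad\frac{d}{ds}(r^n\dot y)=(n+1)r^ny,\quad\frac{d}{ds}(r^n\dot r)=(n+1)r^{n+1}+nr^{n-1}.
\end{equation}
Initially $U=\dot y=\cosh\rho_1$ and $\dot U=y=\sinh\rho_1$. Hence $y>0$, and $U$ increases without bound. Every $R_1>0$ thus gives a surface that crosses $Q_2$ exactly once. The function $R(R_1)$ is real analytic, because $r(s)$ and $U(s)$ involve $p$ only through $p^2$. Moreover $R-1$ has the sign of $R_1-1$, since $y>0$.

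Moving the anchor along $Q_2$ keeps $r^2+Y^2$ fixed. The area then changes by $\Omega_nr^n(\dot r\,dr+\dot Y\,dY)=\Omega_nr^n(y\dot r-r\dot y)\,dr/y$. By \eqref{odes}, the quantity $r^n(y\dot r-r\dot y)$ has derivative $nr^{n-1}y$, and it vanishes on $Q_1$. Therefore
\begin{equation}\label{growth}
\frac{dS_I}{dR}=(d-2)\,\frac{\Omega_n\sinh\rho_2}{4G_N\,y_2}\int r^{n-1}y\,ds\ >0 .
\end{equation}
The factor $d-2$ explains the constant island entropy found for $d=2$ in \cite{AGPP}. In every higher dimension the island entropy grows with time.\footnote{For the belt $|\theta|\leq\theta_0$ of \cite{MP}, the island surface consists of two mirror copies of ours. The constant quoted there is evaluated at a single anchoring time, with the ansatz $\theta=\theta_0$. By Appendix \ref{app:sym}, it is $\tanh\tau/\sin\theta$ that is constant on an extremal surface.}

Appendix \ref{app:branch} determines the shape of $R(R_1)$. As $R_1$ increases from zero, $R$ decreases from $R_*$ to a single minimum $R_m$, and then increases to infinity with positive derivative. We call these two parts the thin and thick branches. There is no island surface of revolution for $R<R_m$, there are two for $R_m<R<R_*$, and there is one for $R\geq R_*$. We also show there that every solution with $R<1$ satisfies
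\begin{equation}\label{height}
\chi_2<\rho_1+\frac{\pi}{4\sqrt{(d-1)(d-2)}} .
\end{equation}

\subsection{Page curve}

We first compare the two phases for $R<1$. The endpoint variation of \eqref{area} is $\Omega_n[p\,d\chi_2+r_2^n\sqrt{P(r_2)}\,dr_2/(1+r_2^2)]$. Since $\chi_2$ decreases with $R$, on either branch
\begin{equation}\label{slope}
\frac{d(S_I-S_0)}{dR}=-\frac{\Omega_n}{4G_N}\left[p\,\Big|\frac{d\chi_2}{dR}\Big|+\frac{r_2^n\sinh\rho_2}{1+r_2^2}\Big(\sqrt{1+r_2^2}-\sqrt{P(r_2)}\Big)\right].
\end{equation}
The bracket is positive, and at fixed $R$ it increases with $p$.

As $R_1\to0$ we have $p\to0$ and $R\to R_*$. Also $S_I-S_0\to0$, by dominated convergence, since $P\geq r^2$. Equation \eqref{slope} then shows that $S_I>S_0$ on the whole thin branch, so that branch never dominates.

The thick branch starts from the same positive value of $S_I-S_0$ at $R_m$. Two profiles with the same anchor and the same $p$ coincide. Hence $p_{\rm thick}-p_{\rm thin}$ has no zero on $(R_m,R_*)$, and it is positive because $p_{\rm thin}\to0$ at $R_*$. The difference $S_I-S_0$ thus falls faster on the thick branch, and is negative there at $R_*$. Being strictly decreasing, it has exactly one zero $R_P\in(R_m,R_*)$. The Page curve is
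\begin{equation}\label{page}
S(R)=\begin{cases}S_0(R),&R\leq R_P,\\ S_I(R)\ \text{on the thick branch},&R\geq R_P .\end{cases}
\end{equation}
It is strictly increasing. Its slope drops at $R_P$, and it is analytic everywhere else, including at horizon crossing.

From \eqref{Rstar} and \eqref{height}, the transition point obeys
\begin{equation}\label{window}
\rho_1<\operatorname{artanh}\Big(\sqrt{1-R_P^2}\,\tanh\rho_2\Big)<\rho_1+\frac{\pi}{4\sqrt{(d-1)(d-2)}} .
\end{equation}
In the bath limit $\rho_2\to\infty$ the middle expression is $\operatorname{arcsech}R_P$, so $R_P\to\operatorname{sech}\rho_1$ at large $d$. The Page time is given by $\cosh\tau_P=R_P/\cos\theta_0$. If $\cos\theta_0>R_P$, the island is present from the start.

\subsubsection*{Relation to the central charge}

At $R=1$ we have $R_1=1$, $p=0$ and $r=\sinh\rho$. Equation \eqref{solution} gives
\begin{equation}
S(1)=\frac{\Omega_nV}{4G_N}=\SdS=2\,\mathrm{Re}\log Z .
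\end{equation}
The equality between the bulk horizon area and the de Sitter entropy is familiar for a single brane \cite{HMS,Iwashita}. Here it also controls the entropy at all later times.

For $R>1$ the profile lies in the plane $\theta=0$, where $ds^2=d\rho^2-\sinh^2\rho\,d\tau^2$ and $r=\sinh\rho\cosh\tau$. In particular $\dot\rho\geq1$. The quantity $-i\tanh\chi=\tanh\rho\sinh\tau$ increases along the profile, by \eqref{first}. It follows that $\cosh\tau\leq R\tanh\rho_2/\tanh\rho_1$ everywhere on it. Inserting this and $ds\leq d\rho$ in \eqref{area} gives the upper bound in \eqref{summary}.

For the lower bound, we move the anchor radially at fixed $R$:
\begin{equation}
\frac{\partial\mathcal A}{\partial\rho_2}=\Omega_n\,r_2^n\,\dot\rho\ \geq\ \Omega_nR^n\sinh^n\rho_2 .
\end{equation}
By the upper bound, $\mathcal A\to0$ as $\rho_2\to\rho_1$. Integration gives $S\geq\SdS R^n$, which completes \eqref{summary}.

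\subsubsection*{Late times}

Set $r=r_1u$ and $\varepsilon=R_1^{-2}$. Then
\begin{equation}
ds=\frac{\sinh\rho_1\,du}{\sqrt{u^{-2n}+u^2\sinh^2\rho_1+\varepsilon\,(1-u^{-2n})}} .
\end{equation}
In the variable $u$, the first equation of \eqref{odes} and its initial data are analytic at $\varepsilon=0$. Since $\dot U>0$, so is the value $u_2$ at which $U=\cosh\rho_2$. Now $R=R_1u_2\sinh\rho_1/\sinh\rho_2$, so $\varepsilon$ is an analytic function of $R^{-2}$. The area is $\Omega_nr_1^n\int u^nds$, and we obtain the convergent large-$R$ expansion
\begin{equation}\label{late}
S(R)=R^{d-2}\sum_{j\geq0}s_j\,R^{-2j},\qquad s_0\geq\SdS .
\end{equation}

The long-range entanglement of a field theory in de Sitter space is measured by the coefficient of $\log R$ for even $d$, and by the constant term for odd $d$ \cite{MaldacenaPimentel}. These terms are non-zero in the large-$R$ expansion of \eqref{S0}. They are absent from \eqref{late} for every $\rho_2$. For $d=2$, the logarithm is the only growing term and its removal produces a plateau. For $d>2$, the island removes the universal term and the area law remains.

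\section{Discussions and concluding remarks}\label{sec:end}

In this work, we extended the tests of de Sitter wedge holography in two directions. The effective metric \eqref{hbar} reduces the action, stress tensor and entropy of the wedge to those of $d$-dimensional Einstein gravity, to first order around any warped solution. This gives the first law \eqref{firstlaw} for the complete linear spectrum. We also obtained the exact Page curve \eqref{page} of a ball. It has a single transition, located in the window \eqref{window}, and its later growth is bounded above and below in terms of the coefficient that fixes the central charge.

Our analysis has some limitations. We assumed the extremal-surface prescriptions and worked in classical gravity, so the results are consistency checks of the duality and do not prove it. The first-order statements take $\epsilon\to0$ before the late-time cutoff is removed. This order matters, because the radion \eqref{radion} grows and eventually leaves the linear regime. The Page curve refers to balls in the unperturbed wedge, which contains no black hole.

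A natural next step is to go to second order. There the massive gravitons and the radion source $\bar h$, and the extremal surface bends in the radial direction. The entropy should then be sensitive to the dimensions of the corresponding operators, which the first law cannot detect.

\appendix

\section{Direct derivation of the averaged Einstein equation}\label{app:direct}

In this appendix, we check \eqref{lin} in Gaussian normal gauge, $\phi=N^i=0$, with the branes displaced to $\rho_\alpha+\xi_\alpha(x)$. By the remark below \eqref{gamma}, up to a $d$-dimensional diffeomorphism,
\begin{equation}\label{gammaGN}
V\gamma_{ij}=\int_{\rho_1}^{\rho_2}w^{d-2}H_{ij}\,d\rho+\frac{2h_{ij}}{d-2}\big[w^{d-2}\xi\big]_1^2 .
\end{equation}
Let $L(H)_{ij}=\delta\mathcal R_{ij}[H]-(d-1)H_{ij}$, let $H=h^{ij}H_{ij}$, and let a prime denote $\partial_\rho$. The $ij$ and $\rho\rho$ components of $\mathcal R_{\mu\nu}=-d\,g_{\mu\nu}$ linearize to
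\begin{equation}
2w^{d-2}L(H)_{ij}=(w^dH_{ij}')'+w^{d-1}w'H'h_{ij},\qquad(w^2H')'=0 .
\end{equation}
The second equation turns the first into a total derivative,
\begin{equation}\label{total}
2w^{d-2}L(H)_{ij}=\Big[w^d\Big(H_{ij}'+\frac{H'h_{ij}}{d-2}\Big)\Big]' .
\end{equation}
The Neumann condition is $w^2H'_{ij}=2(D_iD_j\xi+h_{ij}\xi)$. On each brane the square bracket therefore equals
\begin{equation}
2w^{d-2}\Big(D_iD_j\xi+\frac{\Box\xi+2(d-1)\xi}{d-2}\,h_{ij}\Big)=-2w^{d-2}L\Big(\frac{2\xi\,h}{d-2}\Big)_{ij},
\end{equation}
where we used the Weyl variation of the Ricci tensor. Integrating \eqref{total} between the branes and comparing with \eqref{gammaGN} gives $L(\gamma)=0$.

\section{Symmetry of the extremal surfaces}\label{app:sym}

Let $\Gamma$ be admissible, and let $\nu=\partial_\rho$ be its inward conormal on $Q_1$. Suppose that a function $f$ vanishes on the anchor and satisfies
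\begin{equation}\label{robin}
\nabla^2f=\mathcal Vf\ \text{ on }\Gamma\ \text{ with }\mathcal V>0,\qquad\partial_\nu f=\coth\rho_1\,f\ \text{ on }\partial\Gamma\cap Q_1 .
\end{equation}
Integration by parts gives
\begin{equation}
\int_\Gamma\big(|\nabla f|^2+\mathcal Vf^2\big)+\coth\rho_1\int_{\partial\Gamma\cap Q_1}f^2=0,
\end{equation}
so $f=0$. Every linear combination of $X_0,X_1,\vec X$ obeys \eqref{robin} with $\mathcal V=n+1$. If such a combination vanishes on the anchor, it vanishes on all of $\Gamma$. Also $\Gamma$ is connected, since all these coordinates would vanish on a component without the anchor.

\subsection*{The case $R>1$}

Here $\Gamma$ is a maximal hypersurface in the AdS$_d$ given by $X_1=0$. Let $X$ be its position vector, $e_a$ a tangent frame, $\mathcal N$ its future unit normal and $K_{ab}$ its second fundamental form. Then $\nabla_a\mathcal N=K_a{}^be_b$. The Codazzi equation and $K^a{}_a=0$ give $\nabla^2\mathcal N=K_{ab}K^{ab}\mathcal N$.

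Let $\mathcal J$ generate a rotation of $\vec X$, and set $f=\langle\mathcal JX,\mathcal N\rangle$. This vanishes on the anchor, to which $\mathcal JX$ is tangent. The cross term $K^{ab}\langle\mathcal Je_a,e_b\rangle$ vanishes by antisymmetry, so
\begin{equation}
\nabla^2f=\big(n+1+K_{ab}K^{ab}\big)f .
\end{equation}
The brane is umbilic and $\langle\mathcal N,\nu\rangle=0$ along $\partial\Gamma\cap Q_1$, so $\nabla_\nu\mathcal N$ is parallel to $\nu$. Also $\mathcal J\nu=\coth\rho_1\,\mathcal JX$ and $\langle\mathcal JX,\nu\rangle=0$. Hence $\partial_\nu f=\coth\rho_1f$, and $f=0$. Every rotation is tangent to $\Gamma$, so \emph{every} admissible surface is a surface of revolution.

\subsection*{The case $R=1$}

Now $X_0=X_1$ on $\Gamma$. These coordinates cancel in the induced metric, and $U^2-r^2=1$. The map $(U,\vec X)$ is thus a local isometry from $\Gamma$ to the shell $\rho_1\leq\rho\leq\rho_2$ of hyperbolic space, taking boundary to boundary. It is a covering, and it has one sheet because the anchor is covered once. The area is therefore $\Omega_nV$. Such a surface exists: take $r=\sinh\rho$, and $X_0=X_1$ proportional to the solution $y$ of \eqref{odes}.

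\subsection*{The case $R<1$}

Here $\Gamma$ lies in the Riemannian slice $X_0=0$, whose metric is $ds^2+r^2d\Omega_n^2$ with $ds^2$ as in \eqref{area}. For almost every $\vec\omega$, the intersection of $\Gamma$ with the half-plane $\vec X=r\vec\omega$, $r>0$, is a one-dimensional manifold. Its component that starts on the anchor either ends on $Q_1$ or approaches the axis. The Jacobian of the projection $\Gamma\to S^n$ is at most $r^{-n}$, so the coarea formula gives
\begin{equation}\label{coarea}
\mathrm{Area}(\Gamma)\geq\Omega_n\min(L_0,L_1),\qquad L_0=\int_0^{r_2}\frac{r^ndr}{\sqrt{1+r^2}} .
\end{equation}
Here $L_1$ is the infimum of $\int r^nds$ over curves in the half-plane from the anchor to $Q_1$.

A curve that reaches $r=\delta$ has $\int r^nds\geq L_0-O(\delta^{n+1})$. If $L_1<L_0$, a minimizing sequence therefore stays away from the axis and has bounded length. The infimum is then attained by a geodesic of $r^{2n}ds^2$ that meets $Q_1$ orthogonally, which is one of the solutions \eqref{solution}. If $L_1\geq L_0$, the curve $\chi=\chi_2$ cannot meet $Q_1$ before the axis, so the no-island surface is admissible. In both cases an admissible surface of revolution saturates \eqref{coarea}.

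\section{Branches of the island solution}\label{app:branch}

We write $w_1=\sinh\rho_1$ and $c_1=\cosh\rho_1$. Differentiate the right side of the first equation in \eqref{solution} with respect to $R_1$ at fixed $r_2$. The term $\chi_1$ and the lower limit together contribute
\begin{equation}
-\frac{w_1}{1+r_1^2}\Big(\frac{R_1c_1}{\lambda}+\frac{\lambda}{R_1c_1}\Big)=-\frac{\tanh\rho_1}{\lambda R_1}.
\end{equation}
The $p$-derivative of the integrand is $r^{-n}P^{-3/2}$, and $dp/dR_1=n\kappa\,r_1^n/(\lambda R_1)$, where
\begin{equation}
\kappa=1-\frac{n+1}{n}R_1^2 .
\end{equation}
The total is $(\Phi-1)\tanh\rho_1/(\lambda R_1)$. In terms of $u=r/r_1$,
\begin{equation}\label{Phi}
\Phi=n\kappa c_1R_1\int_1^{u_2}\frac{du}{u^nP^{3/2}},\qquad P=1-u^{-2n}+R_1^2\,b,\qquad b=u^{-2n}+w_1^2u^2 .
\end{equation}
At fixed $r$ we have $\partial U/\partial\chi=\lambda y$. Differentiating the condition $U=\cosh\rho_2$ then gives
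\begin{equation}\label{dRdR1}
\frac{dR}{dR_1}=\frac{\tanh\rho_1}{R_1\sinh\rho_2}\,\frac{y\,\dot r}{\dot U}\bigg|_{Q_2}(1-\Phi).
\end{equation}
This holds for all $R_1>0$, by continuity at $R_1=1$, and the prefactor is positive.

\subsection*{There is at most one stationary point}

At a stationary point $\Phi=1$, which requires $0<\kappa<1$. Let $\mu(u)$ be the expression for $\Phi$ with the upper limit replaced by $u$. It increases from $0$ to $1$ on $[1,u_2]$. Define $v=R_1\sqrt{b/P}$, so that $v(1)=1$. Direct differentiation gives
\begin{align}
-\frac{dv}{du}&=\frac{R_1}{\sqrt b\,P^{3/2}}\Big[\frac{n(1+w_1^2u^2)}{u^{2n+1}}-w_1^2u\,(1-u^{-2n})\Big]\nonumber\\
&\leq\frac{nR_1}{u^nP^{3/2}}\,\frac{1+w_1^2u^2}{u\sqrt{1+w_1^2u^{2n+2}}}\ \leq\ \frac{nR_1c_1}{u^nP^{3/2}}=\frac1\kappa\frac{d\mu}{du},
\end{align}
where we used $u\geq1$. Hence $v\geq1-\mu/\kappa$, and
\begin{equation}
\int_0^1v^2\,d\mu\geq\int_0^\kappa\Big(1-\frac\mu\kappa\Big)^2d\mu=\frac\kappa3 .
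\end{equation}
Since $r_2$ is stationary, the upper limit $u_2=r_2/r_1$ decreases with $R_1$. Dropping this negative contribution to the derivative of \eqref{Phi}, we find
\begin{equation}
R_1\frac{d\Phi}{dR_1}\leq1-\frac{2(1-\kappa)}{\kappa}-3\int_0^1v^2d\mu\leq-\frac{(1-\kappa)(2-\kappa)}{\kappa}<0 .
\end{equation}
By \eqref{dRdR1}, every stationary point of $R(R_1)$ is a strict minimum. There can therefore be at most one.

\subsection*{The ends of the curve}

For $R_1<1$, define $\beta\in(0,\pi/2)$ by $\cos\beta=p/(r^n\sqrt{1+r^2})$. Equation \eqref{first} becomes
\begin{equation}\label{beta}
\frac{d\chi}{d\beta}=\frac{r}{n+(n+1)r^2}\leq\frac{1}{2\sqrt{n(n+1)}} .
\end{equation}
Together with $\chi_1<\rho_1$, this proves \eqref{height}.

As $R_1\to0$, we have $p\to0$, and so $r\to0$ at each fixed $\beta<\pi/2$. Dominated convergence in \eqref{beta} gives $\chi_2\to\rho_1$, that is, $R\to R_*$. In this limit $\rho_1-\chi_1=O(R_1^2)$. On the other hand, the range $r_1<r<2r_1$ alone contributes at least a constant times $R_1$ to $\chi_2-\chi_1$ in \eqref{solution}. Thus $\chi_2>\rho_1$, and $R<R_*$, for small $R_1$.

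Finally, $r_2>r_1$ implies $R\to\infty$ as $R_1\to\infty$. The function $R(R_1)$ therefore has exactly one stationary point, a minimum $R_m<R_*$.

\end{document}
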